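\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[A short proof for the weakly confined KFP equation]{A Short Proof of Convergence for the Weakly Confined Kinetic Fokker-Planck Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Cao's sub-exponential and polynomial
rates of convergence for the kinetic Fokker-Planck equation with potential
$\la x\ra^\gamma$, $0<\gamma<1$, endpoint exponents included. One gradient bound
for the dual semigroup is used twice. Integrated against the equilibrium, it gives
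the $L^2$ decay of bounded observables. Read as a Lipschitz bound, it makes this
decay pointwise. The weighted $L^p$ estimates follow by duality and interpolation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is about the long time behavior of the kinetic Fokker-Planck (KFP) equation
\begin{equation}\label{KFP}
\partial_t f=\LL f:=-v\cdot\nabla_x f+\nabla V(x)\cdot\nabla_v f+\Delta_v f+\Div_v(vf),
\qquad f(0,\cdot)=f_0,
\end{equation}
where $t\ge0$, $z=(x,v)\in\R^{2d}$, and the potential is
\[
V(x)=\la x\ra^\gamma,\qquad 0<\gamma<1,\qquad \la x\ra^2=1+|x|^2 .
\]
The mass $\MM(f)=\int f\,dz$ is conserved, and
\[
G=Z^{-1}e^{-W},\qquad W(z)=\tfrac12|v|^2+V(x),\qquad Z=\int e^{-W}dz,
\]
is a steady state of mass one.

For a weight $m$ we put $\|f\|_{L^p(m)}=\|fm\|_{L^p}$. The letters $C,c$ denote
positive constants, which may change from line to line. They depend only on
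$d,\gamma$ and on the parameters $p,\epsilon,k$ when these are present. We write
$A\lesssim B$ for $A\le CB$, and we set
\[
\beta=\frac{\gamma}{2-\gamma}.
\]
We prove the following form of the main theorem of Cao \cite{Cao}.

\begin{theo}\label{T1}
Let $f(t,\cdot)$ be the solution of \eqref{KFP}.

(1) Let $p\in[1,\infty)$, $\epsilon>0$ and $f_0\in L^p(G^{-(\frac{p-1}p+\epsilon)})$.
Then for all $t\ge0$
\[
\|f(t,\cdot)-\MM(f_0)G\|_{L^p(G^{-\frac{p-1}p})}
\lesssim e^{-ct^\beta}\,\|f_0-\MM(f_0)G\|_{L^p(G^{-(\frac{p-1}p+\epsilon)})}.
\]

(2) Let $k>0$, $m=(1+|x|^2+|v|^2)^k$ and $f_0\in L^1(m)$. Then for all $t\ge0$
\[
\|f(t,\cdot)-\MM(f_0)G\|_{L^1}
\lesssim (1+t)^{-\frac{k}{1-\gamma/2}}\,\|f_0-\MM(f_0)G\|_{L^1(m)}.
\]
\end{theo}

\begin{rem}
This contains \cite[Theorem 1.1]{Cao}, where $\epsilon$ is small, $k\ge1$, and the
rates are $e^{-ct^b}$ with $b<\beta$ and $(1+t)^{-a}$ with $a<k/(1-\gamma/2)$. The
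polynomial weight is printed there as $(|x|^2+|v|^2)^k$. It has to be read as above,
since a weight vanishing at the origin cannot control the $L^1$ norm at $t=0$. The
weight used in the proof, in \cite[Section 5]{Cao}, is equivalent to our $m$.
\end{rem}

\begin{rem}
There are two established routes to such estimates. The proof in \cite{Cao} builds a
modified scalar product in the manner of \cite{DMS}, using weighted elliptic
estimates. It then changes spaces by means of a splitting of $\LL$, two families of
Lyapunov weights, an $L^1\to L^2$ smoothing estimate and an iterated Duhamel formula.
The second route gives total variation bounds from a Lyapunov function, a local
minorization and a subgeometric Harris theorem; see \cite{DFG} and the related work
\cite{BCG}. A semigroup proof of that Harris theorem is in \cite{CM}, and a PDE proof
of a minorization for KFP equations is in \cite{Cao2}. We need no modified norm, no
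splitting, no Lyapunov function for $\LL$, no minorization and no Harris theorem.
\end{rem}

\begin{rem}
Our two ingredients are known, and we prove both in full. The gradient bound
(Theorem \ref{T2}) is due to Guillin and Wang \cite[Section 3.1]{GW}; see also Zhang
\cite{Zh}, and H\'erau \cite{He} for the earlier $L^2\to H^1$ smoothing. We use the
cubic path of \cite{GW}, with a commutator computation instead of the Girsanov
transform. Lemma \ref{L3} is a weak Poincar\'e inequality in the sense of R\"ockner
and Wang \cite{RW}. Its proof follows the scheme of \cite{BBCG,CGGR}, which is also
used in \cite{Cao}.

The intermediate $L^2$ decay for bounded data is known as well. The closest argument
is that of Hu and Wang \cite{HW}, who combine a weak Poincar\'e inequality with
Villani's $H^1$ method. See also \cite{GrW}, and \cite{BSWW}, where the exponent
$\beta$ is obtained from a space-time Poincar\'e--Lions inequality. In the exponential
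regime, Lipschitz smoothing of the dual equation is used in \cite{PR}, together with
a Lyapunov function, to obtain total variation decay. The contribution of this note is
to show that the two ingredients are enough for the whole of Theorem \ref{T1}.
\end{rem}

The idea is to test \eqref{KFP} against bounded functions. Let $P_t$ be the dual
semigroup and $d\mu=G\,dz$. The gradient bound reads
\[
|\nabla_{x,v}P_1g|^2\lesssim P_1(g^2)-(P_1g)^2 .
\]
The $\mu$-integral of the right side is the $L^2(d\mu)$ energy lost in one unit of
time. This loss therefore controls the \emph{full} gradient, and a weak Poincar\'e
inequality gives $L^2$ decay just as for a nondegenerate diffusion. The same bound
shows that $P_tg$ is uniformly Lipschitz for $t\ge1$. A Lipschitz function which is
small in $L^2(d\mu)$ is small at every point where $G$ is not too small, and by
duality this is a weighted $L^1$ estimate for \eqref{KFP}. The only outside tools are
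basic It\^o calculus, the Poincar\'e--Wirtinger inequality on a ball and the
Riesz--Thorin theorem.

Section \ref{S2} contains the gradient bound and Section \ref{S3} the pointwise
decay. Section \ref{S4} converts the latter to polynomial weights. Theorem \ref{T1}
is deduced in Section \ref{S5}.

\section{Regularization property of the dual semigroup}\label{S2}

We first fix the setting. Let $z_t=(x_t,v_t)$ solve
\begin{equation}\label{SDE}
dx_t=v_t\,dt,\qquad dv_t=-(v_t+\nabla V(x_t))\,dt+\sqrt2\,dB_t,\qquad z_0=z,
\end{equation}
where $B$ is a Brownian motion in $\R^d$. The semigroup $P_tg(z)=\E\,g(z_t)$ has
generator
\[
\LL^*=v\cdot\nabla_x-(v+\nabla V)\cdot\nabla_v+\Delta_v .
\]
Note that $|\nabla V|\le1$ and that $|D^2V|\le1$ in operator norm. For functions of
$z$, the symbol $\nabla$ means $\nabla_{x,v}$.

Let $C_b^\infty$ be the space of smooth functions on $\R^{2d}$ which are bounded
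together with each of their derivatives. In \eqref{SDE} the noise is additive and all
derivatives of the drift are bounded. So for $g\in C_b^\infty$ we have
$P_tg\in C_b^\infty$, locally uniformly in $t$, and $\partial_tP_tg=\LL^*P_tg$. As
usual, the solution $f(t,\cdot)=S_\LL(t)f_0$ of \eqref{KFP} with $f_0\in L^1$ is
characterized by
\begin{equation}\label{dual}
\int (S_\LL(t)f_0)\,g\,dz=\int f_0\,P_tg\,dz,\qquad g\in C_b^\infty .
\end{equation}
In particular $S_\LL(t)$ preserves positivity. Write $\mu(g)=\int g\,d\mu$. Since
$\LL G=0$, an integration by parts gives $\mu(P_tg)=\mu(g)$, that is,
$S_\LL(t)G=G$.

\begin{theo}\label{T2}
For every $g\in C_b^\infty$, at every point of $\R^{2d}$,
\begin{equation}\label{grad}
|\nabla P_1g|^2\le C\big(P_1(g^2)-(P_1g)^2\big).
\end{equation}
\end{theo}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $w(s,\cdot)=P_{1-s}g$ for $0\le s\le1$, so that $(\partial_s+\LL^*)w=0$. We apply
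It\^o's formula
\begin{equation}\label{ito}
\E\,\phi(1,z_1)-\phi(0,z)=\E\int_0^1(\partial_s+\LL^*)\phi\,(s,z_s)\,ds
\end{equation}
to two functions $\phi$, both bounded with bounded derivatives in $z$.

The first is $\phi=w^2$. It satisfies $(\partial_s+\LL^*)\phi=2|\nabla_vw|^2$, so
\begin{equation}\label{var}
P_1(g^2)(z)-(P_1g(z))^2=2\,\E\int_0^1|\nabla_vw(s,z_s)|^2\,ds .
\end{equation}

For the second, fix a unit vector $\omega=(\omega_1,\omega_2)\in\R^d\times\R^d$ and
let
\[
\xi(s)=(1-s)^2\big(\omega_1+s(2\omega_1+\omega_2)\big),\qquad
\phi=\xi(s)\cdot\nabla_xw+\xi'(s)\cdot\nabla_vw .
\]
The pair $(\xi,\xi')$ equals $\omega$ at $s=0$ and vanishes at $s=1$. Hence
$\phi(0,\cdot)=\omega\cdot\nabla P_1g$ and $\phi(1,\cdot)=0$. Differentiating the
equation for $w$ gives
\[
(\partial_s+\LL^*)\nabla_xw=D^2V\,\nabla_vw,\qquad
(\partial_s+\LL^*)\nabla_vw=\nabla_vw-\nabla_xw .
\]
The two terms $\pm\,\xi'\cdot\nabla_xw$ in $(\partial_s+\LL^*)\phi$ thus cancel,
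leaving
\[
(\partial_s+\LL^*)\phi=(\xi''+\xi'+D^2V\,\xi)\cdot\nabla_vw .
\]
The vector in parentheses is bounded by an absolute constant, so \eqref{ito} yields
\[
|\omega\cdot\nabla P_1g(z)|\le C\,\E\int_0^1|\nabla_vw(s,z_s)|\,ds .
\]
The Cauchy--Schwarz inequality and \eqref{var} now give \eqref{grad}.
\end{proof}

\section{Pointwise sub-exponential decay}\label{S3}

The total variation distance between $\mu$ and the law of $z_t$ is
\[
D_t(z)=\sup\big\{|P_tg(z)-\mu(g)|:\ g\in C_b^\infty,\ |g|\le1\big\}\le2 .
\]
It is lower semicontinuous in $z$, hence measurable. This section is devoted to the
following bound.

\begin{theo}\label{T3}
For every $\epsilon>0$,
\[
D_t(z)\lesssim e^{\epsilon W(z)-ct^\beta},\qquad t\ge0,\ z\in\R^{2d}.
\]
\end{theo}

We need one lemma, which concerns the measure $\mu$ only. In this section
$\|\cdot\|$ is the norm of $L^2(d\mu)$.

\begin{lem}[weak Poincar\'e inequality]\label{L3}
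If $u\in C_b^\infty$, $\mu(u)=0$ and $|u|\le2$, then for all $R\ge1$
\[
\|u\|^2\le CR^{2-2\gamma}\|\nabla u\|^2+Ce^{-R^\gamma/4}.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{L3}]
From $\la z\ra^\gamma\le\la x\ra^\gamma+|v|^2+1$ we get
\[
W\ge\tfrac12\la z\ra^\gamma,\qquad
z\cdot\nabla W=|v|^2+\gamma\la x\ra^\gamma-\gamma\la x\ra^{\gamma-2}
\ge\gamma\la z\ra^\gamma-2 .
\]
So the vector field $F=z/\la z\ra$ satisfies, for some fixed ball $\Omega$,
\[
F\cdot\nabla W-\Div F\ \ge\ \frac{\gamma\la z\ra^\gamma-2-2d}{\la z\ra}
\ \ge\ \frac\gamma2\la z\ra^{\gamma-1}-C\mathbf 1_\Omega .
\]
Let $\varphi=u-|\Omega|^{-1}\int_\Omega u\,dz$. On $\Omega$ the density $G$ is
bounded above and below, so the Poincar\'e--Wirtinger inequality gives
$\int_\Omega\varphi^2d\mu\le C\|\nabla u\|^2$. Integrating by parts and using
$|F|\le1$,
\[
\int\varphi^2\,(F\cdot\nabla W-\Div F)\,d\mu
=2\int\varphi\,F\cdot\nabla u\,d\mu\le2\|\varphi\|\,\|\nabla u\| .
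\]
These three estimates together show that
\[
\int\varphi^2\la z\ra^{\gamma-1}d\mu\lesssim\|\varphi\|\,\|\nabla u\|+\|\nabla u\|^2 .
\]
Where $\la z\ra\le R$ we have $1\le R^{1-\gamma}\la z\ra^{\gamma-1}$. The set
$\{\la z\ra>R\}$ has $\mu$-measure at most $e^{-R^\gamma/4}\mu(e^{W/2})$, and
$|\varphi|\le4$. Therefore
\[
\|\varphi\|^2\le CR^{1-\gamma}\big(\|\varphi\|\,\|\nabla u\|+\|\nabla u\|^2\big)
+Ce^{-R^\gamma/4}.
\]
Young's inequality absorbs $\|\varphi\|$ into the left side. Finally
$\|u\|\le\|\varphi\|$, because $\mu(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $g\in C_b^\infty$ with $|g|\le1$, and put
\[
u_t=P_tg-\mu(g),\qquad Y(t)=\|u_t\|^2 .
\]
Then $|u_t|\le2$, $\mu(u_t)=0$ and $u_{t+1}=P_1u_t$.

\smallskip\noindent\emph{Step 1. Decay in $L^2(d\mu)$.}
Apply \eqref{grad} to $u_t$ and integrate against the invariant measure $\mu$:
\[
\|\nabla u_{t+1}\|^2\le C\big(Y(t)-Y(t+1)\big).
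\]
For $R\ge1$, Lemma \ref{L3} applied to $u_{t+1}$ then gives
\[
Y(t+1)\le K\big(Y(t)-Y(t+1)\big)+\eta,\qquad
K=CR^{2-2\gamma},\quad\eta=Ce^{-R^\gamma/4}.
\]
Equivalently, $Y(t+1)-\eta\le\frac K{1+K}(Y(t)-\eta)$. Iterating and using $Y\le4$,
we find
\[
Y(t)\le\eta+4e^{-\lfloor t\rfloor/(1+K)} .
\]
Given $t\ge1$, take $R=t^{1/(2-\gamma)}$. Then $R^\gamma=t/R^{2-2\gamma}=t^\beta$,
and so
\begin{equation}\label{L2}
Y(t)\lesssim e^{-ct^\beta}.
\end{equation}

\smallskip\noindent\emph{Step 2. Decay at a point.}
Since $D_t\le2$, we may assume $t\ge1$. By \eqref{grad} applied to $u_{t-1}$, the
function $u_t$ is $\Lambda$-Lipschitz for a constant $\Lambda\ge1$ independent of $t$
and $g$. Fix $z$ and let $\delta=\frac12|u_t(z)|\le1$. If $|z'-z|\le\delta/\Lambda$,
then
\[
|u_t(z')|\ge\delta,\qquad W(z')\le(|v|^2+1)+(V(x)+1)\le2W(z)+2 .
\]
Integrating $u_t^2G$ over this ball gives $Y(t)\ge c\,\delta^{2d+2}e^{-2W(z)}$. By
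\eqref{L2},
\[
\delta^{2d+2}\lesssim e^{2W(z)-ct^\beta}.
\]
Let $\theta=\min\{\frac\epsilon2,\frac1{2d+2}\}$. As $\delta\le1$ and $W\ge0$, we
obtain
\[
\delta\le\delta^{(2d+2)\theta}\lesssim e^{\epsilon W(z)-c\theta t^\beta}.
\]
It remains to take the supremum over $g$.
\end{proof}

\section{Decay with polynomial weights}\label{S4}

The weight in Theorem \ref{T3} penalizes large velocities more than large positions.
Friction removes this difference if we first let the process run for a while.

\begin{theo}\label{T4}
Let $k>0$ and $a=k/(1-\gamma/2)$. Then
\[
D_t(z)\lesssim(1+t)^{-a}\la z\ra^{2k},\qquad t\ge0,\ z\in\R^{2d}.
\]
\end{theo}

\begin{proof}[Proof of Theorem \ref{T4}]
Put $n=2k/\gamma$, so that $a=\beta n$. We first observe that
\begin{equation}\label{poly}
D_t\lesssim t^{-a}\,W^n,\qquad t>0 .
\end{equation}
Indeed, let $c$ be the constant of Theorem \ref{T3} for $\epsilon=1$. Where
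$W\le ct^\beta/2$, we have $D_t\lesssim e^{-ct^\beta/2}\lesssim t^{-a}$, and $W\ge1$.
Elsewhere $D_t\le2\lesssim(W/t^\beta)^n$.

Now fix $z$ and set $s=\la z\ra$. If $t\le2s$, the claim follows from $D_t\le2$ and
$a\le2k$. So assume $t>2s$. By \eqref{SDE},
\[
v_r=e^{-r}v-\int_0^re^{\tau-r}\nabla V(x_\tau)\,d\tau
+\sqrt2\int_0^re^{\tau-r}\,dB_\tau .
\]
The second term has length at most $1$. The third is a centered Gaussian vector with
covariance $(1-e^{-2r})I$. Let $\|\cdot\|_q$ be the $L^q$ norm of a random variable,
with $q=\max\{1,2n\}$. Minkowski's inequality and $x_s=x+\int_0^sv_r\,dr$ give
\[
\|v_r\|_q\le e^{-r}|v|+C,\qquad \|x_s\|_q\le|x|+|v|+Cs .
\]
By the choice of $s$, we get $\|v_s\|_q\lesssim1$ and $\|x_s\|_q\lesssim\la z\ra$.
Hence
\[
\E\,W(z_s)^n\lesssim\E\,|v_s|^{2n}+\E\,\la x_s\ra^{2k}\lesssim\la z\ra^{2k}.
\]
Finally, $P_t=P_sP_{t-s}$ and $t-s\ge(1+t)/3$, so \eqref{poly} implies
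\[
D_t(z)\le\E\,D_{t-s}(z_s)\lesssim(t-s)^{-a}\,\E\,W(z_s)^n
\lesssim(1+t)^{-a}\la z\ra^{2k}.\qedhere
\]
\end{proof}

\section{Convergence in weighted \texorpdfstring{$L^p$}{Lp} spaces}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $f\in L^1$ and $g\in C_b^\infty$. By \eqref{dual},
\[
\int\big(S_\LL(t)f-\MM(f)G\big)\,g\,dz=\int f\,\big(P_tg-\mu(g)\big)\,dz .
\]
Taking the supremum over $|g|\le1$, we get
\begin{equation}\label{L1}
\|S_\LL(t)f-\MM(f)G\|_{L^1}\le\int|f|\,D_t\,dz .
\end{equation}
Part (2) follows from \eqref{L1} with $f=f_0-\MM(f_0)G$ and Theorem \ref{T4}.

For part (1), consider the measure $d\nu=G^{-p\epsilon}d\mu$ and the linear operator
\[
T_th=G^{-1}S_\LL(t)(Gh)-\mu(h),\qquad h\in L^1(d\mu).
\]
By \eqref{L1} with $f=Gh$, and Theorem \ref{T3} with $p\epsilon$ in place of
$\epsilon$,
\[
N_1:=\|T_t\|_{L^1(d\nu)\to L^1(d\mu)}\lesssim e^{-ct^\beta}.
\]
Since $S_\LL(t)$ preserves positivity and fixes $G$,
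\[
N_\infty:=\|T_t\|_{L^\infty(d\nu)\to L^\infty(d\mu)}\le2 .
\]
The Riesz--Thorin theorem, with a factor $2$ to allow for real scalars, gives
\[
\|T_t\|_{L^p(d\nu)\to L^p(d\mu)}\le2N_1^{1/p}N_\infty^{1-1/p}\lesssim e^{-ct^\beta/p}.
\]
We apply this to $h=f_0/G-\MM(f_0)$, for which $T_th=f(t,\cdot)/G-\MM(f_0)$. The
result is part (1), because for every function $\psi$
\[
\|\psi\|_{L^p(d\mu)}=\|G\psi\|_{L^p(G^{-\frac{p-1}p})},\qquad
\|\psi\|_{L^p(d\nu)}=\|G\psi\|_{L^p(G^{-(\frac{p-1}p+\epsilon)})}.\qedhere
\]
\end{proof}

\end{document}
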